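\documentclass{amsart}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Berk}{\mathit{Berk}}
\newcommand{\Univ}{\mathit{Univ}}
\newcommand{\Trop}{\mathbf{trop}}
\newcommand{\red}{\mathit{red}}
\newcommand{\sep}{\mathit{sep}}
\newcommand{\Plin}{\mathrm{Pres}^{\mathit{fin}}_{\mathit{lin}}}
\newcommand{\Pplus}{\mathrm{Pres}^{\mathit{fin}}_{+}}
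\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[The universal differential tropicalization]{The universal property of differential tropicalization: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giansiracusa and Mereta state that the universal tropicalization of a differential algebra carries the universal differentially enhanced seminorm, and they deduce a differential version of Payne's inverse limit theorem. We show that these statements need a correction: with the published definition of a reduced pair they fail, already for $\mathbb{Q}[[t]]$ with Grigoriev's tropicalization. We prove them, for arbitrary differential rings and seminorms, with ``reduced'' replaced by the condition that an element is determined by the leading terms of its derivatives. We also prove them for all target pairs, reduced or not, once two families of relations are imposed explicitly. The proof rests on a single inequality and needs neither generators for the ideal of relations nor a tropical basis.
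\end{abstract}

\maketitle

\section{Introduction}

In the differential algebra of Ritt \cite{Ritt}, a system of algebraic ODEs is a presentation of a differential algebra by generators and relations. Tropicalization turns such a presentation into a combinatorial system that constrains the sizes of solutions. The result depends on the generators, and it is natural to ask what all the choices see together.

For ordinary affine varieties the answer was given by Payne \cite{Payne}: the inverse limit of the tropicalizations is the Berkovich analytification. Using their bend relations \cite{GG1}, J.~and N.~Giansiracusa \cite{GG2} realized this limit as a single tropicalization whose coordinate semiring receives a universal valuation. The functor of valuations had first been represented by Macpherson \cite{Macpherson}. Lorscheid \cite{Lorscheid} treats these constructions with ordered blueprints, and Kuhrs, Mart\'inez M\'endez and Souza \cite{KMS} give a brief proof of Payne's theorem with bands.

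Tropical differential equations were introduced by Grigoriev \cite{Grigoriev}, and their solutions were related to classical ones in \cite{AGT}. Giansiracusa and Mereta \cite{GM} built a general framework that also keeps track of the norms of coefficients; see \cite{GaM} for an application to radii of convergence. Their main theorem \cite[Theorem 5.5.2]{GM} is the differential counterpart of the universal valuation of \cite{GG2}. (Numbered references to \cite{GM} follow the arXiv version.)

The argument in \cite{GM} has three steps. It finds generators for the kernel of the universal presentation, shows by rewriting and induction that their bend relations generate all the others, and lifts the resulting identities from leading terms to the differential semiring. In this paper we show that the first two steps can be omitted. The third step is not valid with the definitions of \cite{GM}, and the theorem as printed is false. We therefore prove it in two corrected forms.

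\subsection{Results}

The objects of the theory are \emph{pairs} $\bT=(\pi\co T_1\to T_0)$. The top semiring $T_1$ has a differential $d$, and $\pi$ should be thought of as taking leading terms. Fix a differential ring $k$ with a differentially enhanced seminorm $(v,\widetilde v)$ valued in a pair $\bS$. For a differential $k$-algebra $A$ and a pair $\bT$ under $\bS$, the \emph{differential Berkovich space} $\Berk_\bT(A)$ is the set of extensions of $(v,\widetilde v)$ to $A$ with values in $\bT$. The \emph{universal presentation} $\Univ$ of $A$ has one variable $x_a$ for each $a\in A$. Its tropicalization $\Trop(\Univ)$ is formed by imposing bend relations on a free pair and then passing to a \emph{reduced} pair.

The main theorem of \cite{GM} asserts that $a\mapsto x_a$ is an extension of $(v,\widetilde v)$ with values in $\Trop(\Univ)$, and that it is initial among extensions with reduced target. Its proof uses reducedness as if it meant that every $p\in T_1$ is determined by the sequence $\pi(p),\pi(dp),\pi(d^2p),\dots$. We call a pair with this property \emph{separated}. Grigoriev's pair and the $p$-adic pairs that motivate \cite{GM} are separated.

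\begin{thmA}\label{thmA}
Let $A$ be any differential $k$-algebra.
\begin{enumerate}
\item The map $a\mapsto x_a$ into the largest separated quotient of $\Trop(\Univ)$ is the initial extension of $(v,\widetilde v)$ with separated target. For every separated $\bT$ we have $\Hom(\Trop(\Univ),\bT)\cong\Berk_\bT(A)$.
\item If, in place of reducing, one imposes the relations $dx_a=x_{da}$ for $a\in A$ and $x_\lambda=\widetilde v(\lambda)$ for $\lambda\in k$, then $a\mapsto x_a$ is initial among all extensions. In particular it maps uniquely to every extension with reduced target.
\end{enumerate}
\end{thmA}

Part (1) is the theorem of \cite{GM} with ``reduced'' read as ``separated'' throughout. Part (2) keeps every target allowed in \cite{GM}, and the relations it imposes are ones that the printed theorem claims to hold automatically. Neither part restricts $k$, $A$, $\bS$ or the seminorm. The inverse limit theorem follows in the same two forms.

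\begin{corA}\label{corB}
Suppose that $A$ is finitely generated as a differential $k$-algebra. For separated $\bT$, the set $\Berk_\bT(A)$ is the inverse limit of the sets of $\bT$-valued tropical solutions of the finite presentations of $A$. The same holds for every $\bT$ if morphisms of presentations are allowed to send a variable to an element of $k$.
\end{corA}

Some correction is unavoidable, even in the most basic example.

\begin{thmA}\label{thmC}
Let $A=k=\mathbb{Q}[[t]]$, with Grigoriev's tropicalization. Then the map $a\mapsto x_a$ into $\Trop(\Univ)$ does not commute with $d$. Moreover, there is a reduced pair $\bT$ for which $\Berk_\bT(A)$ is in bijection with neither $\Hom(\Trop(\Univ),\bT)$ nor the inverse limit of \cite[Corollary D]{GM}.
\end{thmA}

Our proofs use the definitions of \cite{GM} and none of its results. Several ideas are borrowed. Lemma \ref{lem:inequality} is an elementary form of Lorscheid's description of bend relations by inequalities $a\leq\sum b_j$ \cite{Lorscheid}. That a seminorm turns a vanishing sum into a tropically vanishing one is observed in \cite{GG2} and used in \cite[Proposition 5.2.2]{GM}. The passage to finite presentations follows \cite{Payne,KMS}. The counterexample puts a differential on a variant of Macpherson's semiring of submodules \cite{Macpherson}.

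\section{Seminorms and tropical pairs}

\subsection{Idempotent semirings and seminorms}

Rings and semirings are commutative and unital. An idempotent semiring is ordered by declaring $s\leq s'$ when $s\oplus s'=s'$. The \emph{bend relations} of a finite sum $\bigoplus_i s_i$ equate it with each of the sums obtained by omitting one summand. When they hold we say that the sum \emph{tropically vanishes}. Equivalently,
\[
s_j\leq\bigoplus_{i\neq j}s_i\qquad\text{for every } j.
\]
We write $\mathbb{T}=(\mathbb{R}_{\geq0},\max,\times)$ and $\mathbb{B}=\{0,1\}\subset\mathbb{T}$.

A \emph{seminorm} on a ring is a multiplicative map $w$ to an idempotent semiring such that $w(0)=0$, $w(\pm1)=1$ and $w(a+b)\leq w(a)\oplus w(b)$.

\subsection{Reduced pairs and separated pairs}

A \emph{tropical differential semiring} is an idempotent semiring with an additive map $d$ such that $d(pq)\oplus p\,dq\oplus q\,dp$ tropically vanishes for all $p,q$. A \emph{pair} $\bP$ is a homomorphism $\pi\co P_1\to P_0$ from a tropical differential semiring to an idempotent semiring. A morphism of pairs $\varphi=(\varphi_1,\varphi_0)$ consists of semiring homomorphisms with $\varphi_1d=d\varphi_1$ and $\varphi_0\pi=\pi\varphi_1$.

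By a \emph{word} on $P_1$ we mean a finite, possibly empty, composite of copies of $d$ and multiplications by elements of $P_1$. Put
\[
R=\{(p,q)\in P_1\times P_1 \mid \pi(Dp)=\pi(Dq)\text{ for every word }D\}.
\]
This is the usual syntactic congruence of universal algebra. Since words are additive and closed under composition, $R$ is a congruence stable under $d$. It lies in the kernel congruence of $\pi$, and it contains every other $d$-stable congruence that does. So $\bP^\red=(P_1/R\to P_0)$ is the \emph{reduction} of \cite{GM}, and $\bP$ is \emph{reduced} when $R$ is the diagonal.

\begin{definition}
The \emph{jet} of $p\in P_1$ is the sequence $(\pi(d^np))_{n\geq0}$. The pair $\bP$ is \emph{separated} if distinct elements of $P_1$ have distinct jets.
\end{definition}

A separated pair is reduced, because each $d^n$ is a word.

\begin{example}\label{ex:separated}
\begin{enumerate}
\item Grigoriev's pair is $\mathbb{B}[[t]]\to\mathbb{T}$, with $d1=0$, $dt^n=t^{n-1}$ for $n\geq1$, and $\pi(t^n\oplus\cdots)=e^{-n}$. It is separated, since $t^n$ occurs in $p$ exactly when $\pi(d^np)=1$. This is how reducedness is checked in \cite[Example 4.1.2]{GM}.
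\item The $p$-adic pair has top semiring $\mathbb{T}[[t]]$, with $dt^n=|n|_p\,t^{n-1}$ and $\pi(ct^n\oplus\cdots)=(e^{-n},c)$. It is separated, since $\pi\circ d^n$ determines $|n!|_p$ times the coefficient of $t^n$.
\item A reduced pair in which $d(pq)=p\,dq\oplus q\,dp$ is separated, since every word then has the form $p\mapsto\bigoplus_n z_n\,d^np$.
\end{enumerate}
\end{example}

\begin{proposition}\label{prop:separation}
Every morphism from $\bP$ to a separated pair factors uniquely through $\bP^\red$. Moreover, $\bP$ has a separated quotient $\bP^\sep$ through which all such morphisms factor uniquely.
\end{proposition}

\begin{proof}
Elements related by $R$ have equal jets, and hence so do their images under any morphism. This gives the first claim. For the second, let $K_i$ be the intersection of the congruences $\ker\varphi_i$ over all morphisms $\varphi$ from $\bP$ to separated pairs, and put $\bP^\sep=(P_1/K_1\to P_0/K_0)$. If the jets of $p$ and $q$ agree modulo $K_0$, then $\varphi_1(p)$ and $\varphi_1(q)$ have equal jets for every such $\varphi$. They are therefore equal, and $(p,q)\in K_1$.
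\end{proof}

\subsection{The differential Berkovich space}

A \emph{differentially enhanced seminorm} $(w,\widetilde w)$ on a differential ring, with values in a pair $\bT$, is a map of sets $\widetilde w$ to $T_1$ that preserves $0$, $1$ and $d$, and for which $w=\pi\widetilde w$ is a seminorm. In \cite{GM} the target is required to be reduced; we allow any pair.

From now on we fix a differential ring $k$, a differentially enhanced seminorm $(v,\widetilde v)$ on $k$ with values in $\bS$, and a differential $k$-algebra $A$. All pairs and morphisms are taken under $\bS$, and we suppress the structure maps $k\to A$ and $\bS\to\bT$.

\begin{definition}
The set $\Berk_\bT(A)$ consists of the differentially enhanced seminorms $(w,\widetilde w)$ on $A$ with values in $\bT$ that are \emph{compatible} with $(v,\widetilde v)$, meaning that $\widetilde w(\lambda)=\widetilde v(\lambda)$ for all $\lambda\in k$.
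\end{definition}

We identify a point of $\Berk_\bT(A)$ with the map $\widetilde w$.

\section{Tropicalization}

\subsection{Solutions as morphisms}

A \emph{presentation} of $A$ is a surjection of differential $k$-algebras $\alpha\co k\{x_i\mid i\in I\}\to A$, where the source is the polynomial ring on the symbols $d^nx_i$. A \emph{term} is a product $cm$ of an element $c\in k$ and a monomial $m$ in these symbols. Applying $v$ to the coefficients of the elements of $\ker\alpha$ gives polynomials in $S_0[d^nx_i]$, and $\mathrm{trop}(\ker\alpha)$ denotes the ideal they generate.

Let $F_1$ be the free tropical differential $S_1$-algebra on the $x_i$. It exists because the axioms are equations, and we will not need its description by forests. Let $F_0$ be the pushout of semirings $S_0\otimes_{S_1}F_1$, which receives a map from $S_0[d^nx_i]$. Write each element of $\mathrm{trop}(\ker\alpha)$ as a sum over distinct monomials, and let $\mathcal{B}$ be the congruence on $F_0$ generated by the bend relations of these sums. We put
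\[
\bP(\alpha)=(F_1\to F_0/\mathcal{B}),\qquad \Trop(\alpha)=\bP(\alpha)^\red .
\]
The second pair is the tropicalization defined in \cite[Section 5.2]{GM}.

Given $y\in T_1^I$ and a monomial $m$, let $m(y)\in T_0$ be the result of substituting $\pi(d^ny_i)$ for $d^nx_i$. For $g=\sum_m c_mm$ in $k\{x_i\}$, set
\[
|g|_y=\bigoplus_m v(c_m)\,m(y).
\]
Since $v$ is a seminorm, $|{-g}|_y=|g|_y$ and $|g+h|_y\leq|g|_y\oplus|h|_y$. We call $y$ a \emph{solution}, and write $y\in\Sol_\bT(\alpha)$, if the displayed sum tropically vanishes for every $g\in\ker\alpha$. In that case every element of $\mathrm{trop}(\ker\alpha)$ tropically vanishes at $y$, because the defining inequalities, one for each monomial, can be added together and multiplied by scalars and monomials.

\begin{proposition}\label{prop:points}
For every pair $\bT$, the map $\varphi\mapsto(\varphi_1(x_i))_{i\in I}$ is a bijection $\Hom(\bP(\alpha),\bT)\cong\Sol_\bT(\alpha)$.
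\end{proposition}

\begin{proof}
A map $\varphi_1\co F_1\to T_1$ is the same as a tuple $y$. By the pushout property it determines $\varphi_0\co F_0\to T_0$, which sends each monomial $m$ to $m(y)$. So $\varphi_0$ respects $\mathcal{B}$ exactly when $y$ is a solution.
\end{proof}

\subsection{Solutions as inequalities}

We will test for solutions in the following way.

\begin{lemma}\label{lem:inequality}
A tuple $y$ lies in $\Sol_\bT(\alpha)$ if and only if
\[
|\tau|_y\leq|h|_y
\]
for every term $\tau$ and every differential polynomial $h$ with $\alpha(\tau)=\alpha(h)$.
\end{lemma}

\begin{proof}
Let $y$ be a solution. Write $\tau=cm$ and $h=c'm+h'$, where $m$ does not occur in $h'$. Then $(c-c')m-h'\in\ker\alpha$, so $|(c-c')m|_y\leq|h'|_y$. Hence
\[
|\tau|_y\leq|c'm|_y\oplus|(c-c')m|_y\leq|c'm|_y\oplus|h'|_y=|h|_y.
\]
Conversely, let $\tau$ be one of the terms of some $g\in\ker\alpha$. The inequality for $h=\tau-g$ says that the summand $|\tau|_y$ of $|g|_y$ is at most the sum of the others.
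\end{proof}

\subsection{The universal tropicalization}

The universal presentation is the map $\Univ\co k\{x_a\mid a\in A\}\to A$ with $x_a\mapsto a$. Let $K$ be the smallest $d$-stable congruence on the top semiring of $\bP(\Univ)$ that contains the relations
\[
dx_a\sim x_{da}\quad(a\in A),\qquad x_\lambda\sim\widetilde v(\lambda)\quad(\lambda\in k).
\]
Let $\Trop^+(\Univ)$ be the quotient of $\bP(\Univ)$ by $K$ on the top and by the congruence generated by $\pi(K)$ on the bottom. We can now state Theorem \ref{thmA} precisely.

\begin{theorem}\label{thm:main}
Sending a morphism $\varphi$ to the map $a\mapsto\varphi_1(x_a)$ gives natural bijections
\begin{enumerate}
\item $\Hom(\Trop(\Univ),\bT)\cong\Berk_\bT(A)$ for every separated pair $\bT$;
\item $\Hom(\Trop^+(\Univ),\bT)\cong\Berk_\bT(A)$ for every pair $\bT$.
\end{enumerate}
The map $a\mapsto x_a$ defines compatible differentially enhanced seminorms on $A$ with values in $\Trop(\Univ)^\sep$ and in $\Trop^+(\Univ)$. The first is initial among those with separated target, and the second is initial among all of them.
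\end{theorem}

For the proof we determine the solutions of $\Univ$ directly.

\begin{lemma}\label{lem:universal-solutions}
Let $y\in T_1^A$ and put $w(a)=\pi(y_a)$. Then $y\in\Sol_\bT(\Univ)$ if and only if
\begin{enumerate}
\item[(a)] $w$ is a seminorm with $w(\lambda)=v(\lambda)$ for all $\lambda\in k$, and
\item[(b)] $\pi(d^ny_a)=w(d^na)$ for all $a\in A$ and $n\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $y$ is a solution. A term $\tau$ and the variable $x_{\Univ(\tau)}$ have the same image in $A$, so Lemma \ref{lem:inequality}, applied in both directions, gives
\begin{equation}\label{eq:term}
|\tau|_y=w(\Univ(\tau)).
\end{equation}
Taking $\tau=d^nx_a$ gives (b). Taking $\tau=\lambda$ shows that $w$ extends $v$, and taking $\tau=x_ax_b$ shows that $w$ is multiplicative. The same lemma gives
\[
w(a+b)=|x_{a+b}|_y\leq|x_a+x_b|_y\leq w(a)\oplus w(b).
\]

Conversely, (a) and (b) imply \eqref{eq:term} by multiplicativity. If $h$ has terms $\tau_j$ and $\Univ(\tau)=\Univ(h)$, then
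\[
|\tau|_y=w\Big(\sum_j\Univ(\tau_j)\Big)\leq\bigoplus_j w(\Univ(\tau_j))=|h|_y.
\]
So $y$ is a solution by Lemma \ref{lem:inequality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (b) holds whenever $a\mapsto y_a$ commutes with $d$. Lemma \ref{lem:universal-solutions} therefore identifies $\Berk_\bT(A)$ with the set of $y\in\Sol_\bT(\Univ)$ such that
\begin{equation}\label{eq:top}
dy_a=y_{da}\quad(a\in A),\qquad y_\lambda=\widetilde v(\lambda)\quad(\lambda\in k).
\end{equation}
Together with Proposition \ref{prop:points}, this proves (2).

For any solution $y$, the lemma shows that $dy_a$ and $y_{da}$ both have jet $(w(d^{n+1}a))_n$, and that $y_\lambda$ and $\widetilde v(\lambda)$ both have jet $(v(d^n\lambda))_n$. If $\bT$ is separated, then \eqref{eq:top} is automatic and $\Berk_\bT(A)=\Sol_\bT(\Univ)$. Now (1) follows from Propositions \ref{prop:points} and \ref{prop:separation}.

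By Proposition \ref{prop:separation} we may replace $\Trop(\Univ)$ with $\Trop(\Univ)^\sep$ in (1). In each bijection the identity morphism then corresponds to $a\mapsto x_a$, so this map is a compatible differentially enhanced seminorm. The bijections are given by composing with it, which is to say that it is initial.
\end{proof}

\subsection{The inverse limit}

A presentation is \emph{finite} if it has finitely many variables. Given presentations $\alpha\co k\{x_i\}\to A$ and $\beta\co k\{z_j\}\to A$, consider the maps of differential $k$-algebras $f\co k\{x_i\}\to k\{z_j\}$ with $\beta f=\alpha$ that send each $x_i$ to some $d^nz_j$ or to some $\lambda\in k$. Finite presentations and these maps form a category $\Pplus(A)$. Allowing only $\lambda=0$ gives the category $\Plin(A)$ used in \cite{GM}.

For $y\in\Sol_\bT(\beta)$, define $(f^*y)_i$ to be $d^ny_j$ or $\widetilde v(\lambda)$, according to the value of $f(x_i)$. The map $f$ sends each term $\tau$ to a term, and $|\tau|_{f^*y}=|f(\tau)|_y$. If $\alpha(\tau)=\alpha(h)$, then Lemma \ref{lem:inequality} gives
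\[
|\tau|_{f^*y}=|f(\tau)|_y\leq|f(h)|_y\leq|h|_{f^*y}.
\]
Thus $f^*y\in\Sol_\bT(\alpha)$, and $\Sol_\bT$ is a contravariant functor on presentations. The following is Corollary \ref{corB}. Its hypothesis on $A$ says only that the index categories are nonempty.

\begin{corollary}\label{cor:limit}
Suppose that $A$ has a finite presentation. Sending $\widetilde w$ to the family of tuples $(\widetilde w(\alpha(x_i)))_i$ gives a bijection
\[
\Berk_\bT(A)\cong\varprojlim_{\alpha\in\Pplus(A)}\Sol_\bT(\alpha)
\]
for every pair $\bT$. If $\bT$ is separated, the same holds with $\Plin(A)$ as index category.
\end{corollary}

\begin{proof}
Each tuple is a solution, being the pullback of $\widetilde w\in\Sol_\bT(\Univ)$ along $x_i\mapsto x_{\alpha(x_i)}$. The tuples form a point of the limit by \eqref{eq:top}.

Conversely, let $(y^\alpha)$ be a point of either limit. Every finite subset of $A$ lies in a finite generating set $\Lambda$, and $\Univ$ restricts to a finite presentation $\Univ_\Lambda$ with variables indexed by $\Lambda$. Any two finite presentations map to a common $\Univ_\Lambda$ by the rule $x_i\mapsto x_{\alpha(x_i)}$. Hence $y^\alpha_i$ depends only on $\alpha(x_i)$, and there is a unique $y\in T_1^A$ with $y^\alpha_i=y_{\alpha(x_i)}$ for all $\alpha$ and $i$. Each element of $\ker\Univ$ lies in some $\ker\Univ_\Lambda$, so $y\in\Sol_\bT(\Univ)$.

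It remains to check \eqref{eq:top}. For separated $\bT$ we saw that it is automatic. Over $\Pplus(A)$, take $\Lambda$ containing $a$, $da$ and $\lambda$. The two equations then express compatibility with the endomorphisms $x_{da}\mapsto dx_a$ and $x_\lambda\mapsto\lambda$ of $\Univ_\Lambda$, each of which fixes the other variables.
\end{proof}

\section{The failure of the universal property for reduced pairs}

This section proves Theorem \ref{thmC}; nothing above depends on it. Take $A=k=\mathbb{Q}[[t]]$ with $d=d/dt$, and let $\bS$ be Grigoriev's pair from Example \ref{ex:separated}. Here $v(f)=e^{-\operatorname{ord}_t f}$, and $\widetilde v(f)$ is the boolean series with the same support as $f$.

\subsection{A pair of linear subspaces}

The $\mathbb{Q}$-linear subspaces of $k$ form an idempotent semiring, in which $M\oplus N=M+N$ and $MN$ is the span of the products. The map $M\mapsto dM=\{df\mid f\in M\}$ is additive. The identity $d(fg)=f\,dg+g\,df$ shows that each of $d(MN)$, $M\,dN$ and $N\,dM$ lies in the sum of the other two, so this is a tropical differential semiring.

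Sending $\bigoplus_{n\in W}t^n$ to the span of $\{t^n\mid n\in W\}$ preserves sums, products and $d$. Let $V$ be the differential $\mathbb{B}[[t]]$-subalgebra generated by the subspaces $\gen{f}=\mathbb{Q}f$ for $f\in k$. Since $v$ is a seminorm, $\pi(M)=\max_{f\in M}v(f)$ defines a homomorphism $V\to\mathbb{T}$. We obtain a pair $\bV=(V\to\mathbb{T})$ under $\bS$.

Write $\bar f(t)=f(-t)$. Both $\gen{f}$ and $\gen{\bar f}$ have jet $(v(d^nf))_n$. Words can nevertheless tell them apart:
\begin{equation}\label{eq:cancel}
\pi\,d\big(\gen{1+t}\gen{1+t}\big)=1,\qquad
\pi\,d\big(\gen{1+t}\gen{1-t}\big)=\pi\gen{t}=e^{-1}.
\end{equation}
So $\gen{1+t}$ and $\gen{1-t}$ remain distinct in $\bV^\red$, which is reduced but not separated.

\subsection{The counterexample}

\begin{theorem}\label{thm:counterexample}
With the data above, the following hold.
\begin{enumerate}
\item For $a=t+t^2/2$, the elements $dx_a$ and $x_{da}$ are distinct in the top semiring of $\Trop(\Univ)$.
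\item For $\bT=\bV^\red$, the set $\Berk_\bT(A)$ has one element, whereas $\Hom(\Trop(\Univ),\bT)$ and the limit of $\Sol_\bT$ over $\Plin(A)$ each have at least two.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:universal-solutions}, any $y\in V^A$ with $y_f\in\{\gen{f},\gen{\bar f}\}$ for every $f$ is a solution. By Proposition \ref{prop:points} it defines a morphism $\varphi\co\bP(\Univ)\to\bV$.

Part (1): We have $da=1+t$. Choose $y$ with $y_a=\gen{a}$ and $y_{1+t}=\gen{1-t}$, and consider the word $D(p)=d(dx_a\cdot p)$. By \eqref{eq:cancel}, $\varphi_0$ sends $\pi D(dx_a)$ to $1$ and $\pi D(x_{da})$ to $e^{-1}$. Hence $(dx_a,x_{da})\notin R$.

Part (2): Since $A=k$, the only point of $\Berk_\bT(A)$ is the image of $\widetilde v$. Now consider the two solutions $f\mapsto\gen{f}$ and $f\mapsto\gen{\bar f}$, whose images in $\bT$ differ at $1+t$. Both preserve $0$ and commute with $d$, so their pullbacks to the finite presentations give two points of the limit over $\Plin(A)$.

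For both solutions $\varphi_1$ is surjective, by the definition of $V$. Every word on $V$ therefore lifts to a word on $F_1$, and so $\varphi_1$ sends $R$-related elements to $R$-related elements. The two solutions thus induce two distinct morphisms $\Trop(\Univ)\to\bV^\red$.
\end{proof}

\begin{remark}
Part (1) contradicts Theorem 5.5.2 of \cite{GM}, and part (2) contradicts its Corollary 5.5.3 and Corollary D. The failure in (1) enters at \cite[Lemma 5.5.6]{GM}, where elements with equal jets are taken to be identified by reduction. The two maps in (2) are also distinct differential enhancements of $v$ in one reduced pair, contrary to \cite[Proposition 4.7.4]{GM}.
\end{remark}

\begin{remark}
We do not claim that $\Trop^+(\Univ)$ is reduced. We have not passed to its reduction because, contrary to \cite[Proposition 4.3.1]{GM}, a morphism to a reduced pair need not factor through the reduction of its source. Indeed, let $V_+\subset V$ consist of the members spanned by series with nonnegative coefficients, and put $\bV_+=(V_+\to\mathbb{T})$. No cancellation occurs in products of such series, so taking the union of supports is a differential homomorphism $V_+\to\mathbb{B}[[t]]$ over $\mathbb{T}$. Hence $\gen{1+t}$ and $\gen{1}\oplus\gen{t}$ agree in $\bV_+^\red$. They differ in $\bV^\red$, since the word $M\mapsto d(\gen{1-t}M)$ followed by $\pi$ takes them to $e^{-1}$ and $1$.
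\end{remark}

\end{document}
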